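\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
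\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Class numbers of quadratic extensions with prime discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By genus theory, the class number of $\Q(\sqrt p)$ is odd for every prime $p$. We prove that it is also prime to $3$ for at least one third of the primes in each reduced class modulo $24$. More generally, over any number field, we bound the mean $3$-torsion in the relative class groups of quadratic extensions with one variable ramified prime. The proof combines Selberg's sieve with a level of distribution $1/2$ for discriminants of cubic rings over an arbitrary number field, which we derive from the adelic Shintani zeta function. It follows that in every $2$-power degree $2^k\geq2$ and every signature, apart from the imaginary quadratic one, infinitely many number fields have narrow class number coprime to $6$. Finally, we show that more than $59\%$ of the real quadratic fields with a unit of norm $-1$ have class number prime to $3$.
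\end{abstract}

\maketitle

\section{Introduction and statement of results}

For a squarefree integer $d>1$, let $h(d)$ be the class number of $\Q(\sqrt d)$. A problem going back to Gauss asks whether $h(d)=1$ infinitely often. The natural candidates are the primes $d=p$, since genus theory shows that $h(p)$ is odd. The heuristics of Cohen and Lenstra \cite{CL} suggest that $h(p)=1$ for about $75\%$ of the primes, and that $3\nmid h(p)$ for about $84\%$ of them.

Without the restriction to primes, a good deal is known. Davenport and Heilbronn \cite{DH} proved that the mean size of $\Cl(K)[3]$ over all real quadratic fields $K$ is $4/3$, so that at least $5/6$ of these fields have class number prime to $3$. For larger primes there are results which use modular forms of half-integral weight (for example, see \cite{Ono}). Neither method controls the number of prime factors of the discriminant.

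The $3$-rank for prime and almost prime discriminants was studied by Belabas \cite{Bel} and by Belabas and Fouvry \cite{BF}, who applied sieves to the discriminants of cubic fields. If these discriminants have level of distribution $\vartheta$, then an upper bound sieve shows that the mean size of $\Cl(\Q(\sqrt p))[3]$ is at most
\begin{equation}\label{threshold}
1+\frac{2}{3\vartheta}.
\end{equation}
The level $\vartheta=2/7$ of \cite{BF} gives $10/3$. This shows that the $3$-rank is at most $1$ for a positive proportion of primes. To obtain $3$-rank zero one needs a bound below $3$, and to our knowledge it has not been shown before that $3\nmid h(p)$ for infinitely many primes $p\equiv 1\pmod 4$. We prove the following.

\begin{theorem}\label{thmQ}
If $\gcd(a,24)=1$, then
\[
\liminf_{X\to\infty}\frac{\#\{p\leq X\ :\ p\equiv a \ (\mathrm{mod}\ 24),\ \gcd(h(p),6)=1\}}{\#\{p\leq X\ :\ p\equiv a \ (\mathrm{mod}\ 24)\}}\geq\frac13 .
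\]
\end{theorem}

This is a special case of a theorem which holds over every number field $F$. To state it, fix a finite set $S$ of places of $F$ containing the archimedean ones, and fix an \'etale quadratic $F_v$-algebra $K_v$ for each $v\in S$. Let $\PP(X)$ be the set of quadratic extensions $K/F$ such that $K\otimes F_v\cong K_v$ for all $v\in S$, exactly one prime $\fp\notin S$ ramifies in $K$, and $\Nm\fp\leq X$.

Let $T\subset S$ be a set of finite places for which $K_v\cong F_v\times F_v$. The main case is $T=\emptyset$. We write $\Cl_T$ for the quotient of a class group by the classes of the primes above $T$, and we put
\begin{equation}
h_3(K/F):=\frac{|\Cl_T(K)[3]|}{|\Cl_T(F)[3]|},\qquad
u:=|T|+\#\{v\mid\infty\ :\ K_v\cong F_v\times F_v\}.
\end{equation}
Thus $u$ is the difference between the ranks of the groups of $T$-units of $K$ and of $F$. The number $h_3(K/F)$ is a power of $3$, and it equals $1$ exactly when $\Cl_T(F)\to\Cl_T(K)$ is an isomorphism on $3$-parts.

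\begin{theorem}\label{thmF}
We have $|\PP(X)|\sim cX/\log X$ for some $c>0$, and
\[
\limsup_{X\to\infty}\frac{1}{|\PP(X)|}\sum_{K\in\PP(X)}h_3(K/F)\leq 1+\frac{4}{3^{u}}.
\]
In particular, if $u\geq1$, then the fields with $h_3(K/F)=1$ have lower density at least $1-2\cdot 3^{-u}$ in this family.
\end{theorem}

\begin{remark}
When the number of ramified primes is unrestricted, the mean is $1+3^{-u}$. For $T=\emptyset$ this is due to Datskovsky and Wright \cite{DW3} and to Bhargava, Shankar, and Wang \cite{BSW}, and for $F=\Q$ and any $T$ it is due to Klagsbrun \cite{Kl}. One expects the same mean in Theorem~\ref{thmF}. The factor $4$ is the loss in the sieve.
\end{remark}

\begin{remark}
The sieve strategy is that of \cite{Bel,BF}. Over $\Q$, the level of distribution $1/2$ was obtained by Taniguchi and Thorne \cite{TT} for binary cubic forms in boxes, and by Bhargava, Taniguchi, and Thorne \cite{BTT} for cubic fields. In view of \eqref{threshold}, Theorem~\ref{thmQ} can also be deduced from \cite[Theorem 1.4]{BTT}, although we have not seen this consequence recorded. The new analytic ingredient in Theorem~\ref{thmF} is a level $1/2$ over every number field (Proposition~\ref{level}). For other uniform estimates for $3$-torsion over number fields, see \cite{LWW}.
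\end{remark}

\begin{remark}
For $T=\emptyset$, the only case with $u=0$ is that of CM extensions. Here even a level of distribution $1$ would only bound the mean by $3$. In particular, we do not prove that infinitely many imaginary quadratic fields of prime discriminant have class number prime to $3$.
\end{remark}

A quadratic extension with a single ramified prime preserves the property of having odd narrow class number. Since the base field in Theorem~\ref{thmF} is arbitrary, we can control the primes $2$ and $3$ together in towers.

\begin{theorem}\label{thmTower}
Suppose that $r_1+2r_2=2^k$ with $k\geq1$ and $(r_1,r_2)\neq(0,1)$. Then infinitely many number fields of signature $(r_1,r_2)$ have narrow class number coprime to $6$.
\end{theorem}

We also record three consequences over $\Q$.

\begin{corollary}\label{corExamples}
Each statement below holds for a set of primes of lower density at least $1/3$ in the given residue class.
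\begin{enumerate}
\item[i)] For $p\equiv5\pmod 8$: there is no nonzero cusp form of weight $1$ on $\Gamma_1(p)$.
\item[ii)] For $p\equiv 5\pmod{24}$: for both $\ell=2$ and $\ell=3$, every layer of the cyclotomic $\Z_\ell$-extension of $\Q(\sqrt p)$ has class number prime to $\ell$.
\item[iii)] For $p\equiv7\pmod 8$: the ring $\Z[\frac12,\sqrt{-p}]$ has class number coprime to $6$.
\end{enumerate}
\end{corollary}

The fields $\Q(\sqrt p)$ with $p\equiv1\pmod4$ belong to another well-known family of density zero, namely the real quadratic fields with a unit of norm $-1$. These are precisely the fields $\Q(\sqrt{n^2+1})$ with $n\geq1$. Let $\DD(X)$ be the set of squarefree $1<d<X$ with no prime factor congruent to $3$ modulo $4$, and let $\DD^-(X)$ be the subset for which $x^2-dy^2=-1$ is soluble in integers. Koymans and Pagano \cite{KP} proved Stevenhagen's conjecture \cite{St} that
\begin{equation}\label{KPthm}
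\lim_{X\to\infty}\frac{|\DD^-(X)|}{|\DD(X)|}=1-\alpha,\qquad \alpha:=\prod_{j\geq 1\ \mathrm{odd}}(1-2^{-j})=0.41942\ldots.
\end{equation}
Their work concerns the $2$-part of the class group. For the $3$-part we obtain the following.

\begin{theorem}\label{thmPell}
We have
\[
\liminf_{X\to\infty}\frac{\#\{d\in\DD^-(X)\ :\ 3\nmid h(d)\}}{|\DD^-(X)|}\geq 1-\frac{\sqrt2}{6(1-\alpha)}=0.594\ldots.
\]
\end{theorem}

In Subsection~\ref{secZeta} we recall the zeta function of binary cubic forms, and in Subsection~\ref{secLevel} we use it to prove the level of distribution. The sieve argument for Theorem~\ref{thmF} is in Subsection~\ref{secSieve}. Section~\ref{secApps} deduces Theorems~\ref{thmQ} and~\ref{thmTower} and Corollary~\ref{corExamples}, and Section~\ref{secPell} treats the negative Pell equation.

\section{Sieving the discriminants of cubic rings}

We may enlarge $S$ in Theorem~\ref{thmF}, keeping $T$ fixed. Indeed, doing so discards finitely many fields and divides the rest into finitely many families of the same kind, according to their (unramified) completions at the new places. We therefore assume that $S$ contains all primes dividing $6$ or the discriminant of $F$, and that the ring $\OO_S$ of $S$-integers is a principal ideal domain.

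Throughout this section, ideals are nonzero ideals of $\OO_S$, the ideal $\fd$ is squarefree, and $\tau(\fn)$ is the number of divisors of $\fn$. We put
\[
\zeta_S(s):=\prod_{\fp\notin S}(1-\Nm\fp^{-s})^{-1},\qquad \rho:=\operatorname*{Res}_{s=1}\zeta_S(s),\qquad \beta:=2^{-|S|-1}\rho .
\]
We fix a nonnegative $w\in C_c^\infty((0,\infty))$, with Mellin transform $\widetilde w(s):=\int_0^\infty w(t)t^{s-1}dt$. Implied constants may depend on $F$, $S$, $w$ and $\eps$.

\subsection{The zeta function of binary cubic forms}\label{secZeta}

Let $V$ be the space of binary cubic forms $x(t_1,t_2)=x_1t_1^3+x_2t_1^2t_2+x_3t_1t_2^2+x_4t_2^3$, and let $V'\subset V$ be the set where $\Disc(x)\neq0$. The group $G=\GL_2$ acts by
\[
(gx)(t_1,t_2):=\det(g)^{-1}x((t_1,t_2)g),
\]
so that $\Disc(gx)=\det(g)^2\Disc(x)$. Over a principal ideal domain, the Delone--Faddeev correspondence identifies the orbits with the isomorphism classes of cubic rings, that is, of commutative algebras which are free of rank $3$. It preserves discriminants and identifies stabilizers with automorphism groups. In particular, the orbits of $G(F_v)$ on $V'(F_v)$ correspond to the \'etale cubic $F_v$-algebras.

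Let $\A$ be the adele ring of $F$. For a Schwartz--Bruhat function $\Phi$ on $V(\A)$, put
\[
Z(\Phi,s):=\int_{G(\A)/G(F)}|\det g|^{2s}\sum_{x\in V'(F)}\Phi(gx)\,dg .
\]
We define the Fourier transform $\widehat\Phi$ using the standard character of $\A/F$, the self-dual measure, and the pairing
\[
[x,y]:=x_1y_4-\tfrac13x_2y_3+\tfrac13x_3y_2-x_4y_1 .
\]
The following theorem of Wright \cite{Wr} extends work of Shintani \cite{Sh} over $\Q$.

\begin{proposition}[Wright]\label{wright}
The integral $Z(\Phi,s)$ converges absolutely for $\Re(s)>1$. It continues meromorphically to $\C$, with at most simple poles at $s=0,\frac16,\frac56,1$ and no others. It is bounded in vertical strips away from these poles, and
\[
Z(\Phi,s)=Z(\widehat\Phi,1-s).
\]
\end{proposition}

The boundedness comes from Wright's principal part formula. That formula writes $Z(\Phi,s)$ as the sum of its polar parts and the integrals over $|\det g|\geq1$ for $(\Phi,s)$ and $(\widehat\Phi,1-s)$. We will not need the formulas for the residues.

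We now specify the rings to be counted. For $v\in S$, let $\Sigma_v$ consist of $F_v\times K_v$, together with the unramified cubic extension of $F_v$ in the case that $v$ is finite, $v\notin T$, and $K_v$ is split. The sum of $|\Aut L_v|^{-1}$ over $L_v\in\Sigma_v$ is $1/6$ at the $u$ places counted in the definition of $u$, and it is $1/2$ at the others. Hence
\begin{equation}\label{massS}
\prod_{v\in S}\sum_{L_v\in\Sigma_v}\frac1{|\Aut L_v|}=2^{-|S|}3^{-u}.
\end{equation}
Let $\RR$ be the set of isomorphism classes of cubic rings $R$ over $\OO_S$ with $R\otimes F_v\in\Sigma_v$ for all $v\in S$. We regard $\Disc R$ as an ideal of $\OO_S$, and we define
\[
\xi_\fd(s):=\sum_{\substack{R\in\RR\\ \fd\mid\Disc R}}\frac{\Nm(\Disc R)^{-s}}{|\Aut R|},\qquad
C(X,\fd):=\sum_{\substack{R\in\RR\\ \fd\mid\Disc R}}\frac{1}{|\Aut R|}\,w\!\left(\frac{\Nm(\Disc R)}{X}\right).
\]

Put $F_S:=\prod_{v\in S}F_v$ and $|\cdot|_S:=\prod_{v\in S}|\cdot|_v$. For $\fp\notin S$, let $\phi_\fp$ be the indicator function of $\{x\in V(\OO_\fp):\fp\mid\Disc x\}$. Given a function $\Phi_S$ on $V(F_S)$, we set
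\[
\Phi_\fd:=\Phi_S\otimes\bigotimes_{\fp\mid\fd}\phi_\fp\otimes\bigotimes_{\fp\notin S,\ \fp\nmid\fd}\mathbf 1_{V(\OO_\fp)}.
\]

\begin{lemma}\label{unfold}
There is a Schwartz--Bruhat function $\Phi_S$, independent of $\fd$, such that
\[
Z(\Phi_\fd,s)=(s-3)^2\,\widetilde w(s)\,\xi_\fd(s).
\]
\end{lemma}

\begin{proof}
Give each $G(\OO_\fp)$, $\fp\notin S$, measure $1$. Since $\OO_S$ is principal, we have
\[
G(\A)=\Big(G(F_S)\times\prod_{\fp\notin S}G(\OO_\fp)\Big)G(F).
\]
So if $\Phi=\Phi_S\otimes\Phi^S$, with $\Phi^S$ invariant under $\prod_{\fp\notin S}G(\OO_\fp)$, then unfolding gives
\begin{equation}\label{unfolded}
Z(\Phi,s)=\sum_{x\in G(\OO_S)\backslash V'(F)}\frac{\Phi^S(x)}{|\mathrm{Stab}(x)|\,|\Disc x|_S^{s}}\int_{G(F_S)}|\Disc(gx)|_S^s\,\Phi_S(gx)\,dg .
\end{equation}
The last integral depends only on the $G(F_S)$-orbit of $x$. For $x\in V'(\OO_S)$, the product formula shows that $|\Disc x|_S$ is the norm of the ideal $(\Disc x)$.

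Let $\Omega=G(F_S)x_0$ be one of the finitely many orbits in $V'(F_S)$, and choose a nonzero $\Psi\in C_c^\infty(\Omega)$ with $\Psi\geq0$. Let $\lambda>0$ act on $V(F_S)$ by scaling the archimedean components, and put $\Psi_\Omega(x):=\int_0^\infty\Psi(\lambda x)\,d\lambda/\lambda$. The image of the measure $\Psi_\Omega(gx_0)\,dg$ under $g\mapsto|\Disc(gx_0)|_S$ is a nonzero, locally finite, scale invariant measure on $(0,\infty)$. After rescaling $\Psi$, it is $dt/t$.

The function $w_1:=(t\frac{d}{dt}+3)^2w$ has Mellin transform $(s-3)^2\widetilde w(s)$. We take
\[
\Phi_S(x):=w_1(|\Disc x|_S)\sum_\Omega\Psi_\Omega(x),
\]
where $\Omega$ runs over the orbits corresponding to $\prod_{v\in S}\Sigma_v$. This function is smooth and compactly supported in $V'(F_S)$, and \eqref{unfolded} gives the claim.
\end{proof}

Applied to nonnegative $\Phi_S$, formula \eqref{unfolded} and Proposition~\ref{wright} also show that
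\begin{equation}\label{converge}
\sum_{x\in G(\OO_S)\backslash V'(\OO_S)}\Nm(\Disc x)^{-1-\eps}<\infty\qquad(\eps>0).
\end{equation}

\subsection{A level of distribution}\label{secLevel}

We first bound the dual side of the functional equation on average over $\fd$. The Fourier transform of $\phi_\fp$ is known (see \cite{TT}), and we include the short computation.

\begin{lemma}\label{dual}
For $D\geq1$ and $\eps>0$, we have
\[
\sum_{\Nm\fd\leq D}\ \sup_{\Re(s)=1+\eps}|Z(\widehat\Phi_\fd,s)|\ll D^{2+5\eps}.
\]
\end{lemma}

\begin{proof}
Let $\fp\notin S$, and let $q=\Nm\fp$. For $P\in\mathbb P^1(\mathbb F_q)$, let $W_P\subset V(\mathbb F_q)$ be the plane of forms vanishing to order at least $2$ at $P$. It is its own annihilator under $[\cdot,\cdot]$. A nonzero form of discriminant zero lies in exactly one $W_P$, and so on $V(\mathbb F_q)$ we have
\[
\mathbf 1_{\Disc=0}=\sum_P\mathbf 1_{W_P}-q\,\mathbf 1_{\{0\}}.
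\]
Let $\delta$ generate $\fd$, and suppose that $\fp\mid\fd$. It follows that $\widehat\phi_\fp$ is supported on $\delta^{-1}V(\OO_\fp)$, and that for $x\in V(\OO_\fp)$
\[
\widehat\phi_\fp(x/\delta)=q^{-2}\,\#\{P\ :\ x\bmod\fp\in W_P\}-q^{-3}.
\]
The absolute value is at most $2q^{-1}$ if $x\equiv0\pmod\fp$. It is at most $q^{-2}$ if $x\not\equiv 0$ and $\fp\mid\Disc x$, and it is $q^{-3}$ otherwise. Writing $\fc(x)$ for the ideal generated by the coefficients of $x\in V'(\OO_S)$, we obtain
\[
\prod_{\fp\mid\fd}|\widehat\phi_\fp(x/\delta)|\leq\tau(\fd)\,\Nm\fd^{-3}\,\Nm\big(\gcd(\fd,\Disc x)\big)\,\Nm\fc(x).
\]

The functions $\mathbf 1_{V(\OO_\fp)}$ with $\fp\notin S$ are their own Fourier transforms. We apply \eqref{unfolded} to $\widehat\Phi_\fd$, noting that $|\Disc(x/\delta)|_S=\Nm(\Disc x)\Nm\fd^{-4}$. The integrals over $G(F_S)$ are bounded on $\Re(s)=1+\eps$, because $\widehat\Phi_S$ is a fixed Schwartz--Bruhat function and the invariant measure on each open orbit is a multiple of $dx/|\Disc x|_S$. Hence on this line
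\[
Z(\widehat\Phi_\fd,s)\ll\Nm\fd^{1+5\eps}\sum_{x\in G(\OO_S)\backslash V'(\OO_S)}\frac{\Nm(\gcd(\fd,\Disc x))\,\Nm\fc(x)}{\Nm(\Disc x)^{1+\eps}}.
\]
For every ideal $\fn$ we have
\[
\sum_{\Nm\fd\leq D}\Nm(\gcd(\fd,\fn))\ll D\,\tau(\fn)\ll D\,\Nm\fn^{\eps/2}.
\]
It remains to see that $\sum_x\Nm\fc(x)\,\Nm(\Disc x)^{-1-\eps/2}$ converges. Dividing $x$ by a generator of $\fc(x)$ divides the discriminant by $\fc(x)^4$. So this sum is at most $\zeta_S(3)\sum_x\Nm(\Disc x)^{-1-\eps/2}$, which is finite by \eqref{converge}.
\end{proof}

Next we identify the main term. Let $g$ be the multiplicative function on squarefree ideals with
\[
g(\fp):=1-(1-\Nm\fp^{-1})(1-\Nm\fp^{-2}).
\]

\begin{lemma}\label{residue}
For every $\fd$ we have
\[
\lim_{s\to1^+}(s-1)\xi_\fd(s)=\beta\,(1+3^{-u})\,\zeta_S(2)\,g(\fd).
\]
\end{lemma}

\begin{proof}
We use two known results. The first is \cite[Theorem 4]{BSW} (see also \cite{DW3}). Let $n\in\{2,3\}$, and for each place $v$ let $\Lambda_v$ be a set of \'etale $F_v$-algebras of degree $n$, consisting of all of them for almost all $v$. Count the degree $n$ extensions $L/F$ with Galois group $S_n$ and completions in the $\Lambda_v$, with weight $|\Aut L|^{-1}$, according to the norm of the prime-to-$S$ part $\Delta_L$ of the discriminant. The count up to $X$ is asymptotic to
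\begin{equation}\label{BSWcount}
\frac{\rho X}{2}\prod_{v\in S}\Bigg(\sum_{L_v\in\Lambda_v}\frac1{|\Aut L_v|}\Bigg)\prod_{\fp\notin S}\Bigg(\Big(1-\frac1{\Nm\fp}\Big)\sum_{L_\fp\in\Lambda_\fp}\frac{|\Disc L_\fp|_\fp}{|\Aut L_\fp|}\Bigg).
\end{equation}
The second is the formula of Datskovsky and Wright \cite[Theorem 6.1]{DW2} for the $\OO_\fp$-orders $R$ in an \'etale cubic $F_\fp$-algebra $L_\fp$:
\begin{equation}\label{orders}
\sum_R[\OO_{L_\fp}:R]^{-s}=\frac{\prod_{\mathfrak P}(1+\Nm\mathfrak P^{-s})}{(1-\Nm\fp^{-2s})(1-\Nm\fp^{1-3s})}.
\end{equation}
Here $\mathfrak P$ runs over the maximal ideals of $\OO_{L_\fp}$.

For an \'etale cubic $F$-algebra $L$, let $a_L(\fm)$ be the number of $\OO_S$-orders in $L$ with index ideal $\fm$. Then
\[
\xi_\fd(s)=\sum_\fm\Nm\fm^{-2s}\sum_{L\,:\ \fd\mid\fm^2\Delta_L}\frac{a_L(\fm)}{|\Aut L|}\,\Nm\Delta_L^{-s},
\]
where $L$ runs over the algebras with completions in $\Sigma_v$ for $v\in S$. By class field theory, there are $O(X^{1/2+\eps})$ cyclic cubic fields with $\Nm\Delta_L\leq X$, so neither these nor $F^3$ affect the limit. The remaining $L$ are the $S_3$-cubic fields, and the algebras $F\times K$ with $K$ a quadratic field having the prescribed completions $K_v$.

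For fixed $\fm$, the number $a_L(\fm)$ and the condition $\fd\mid\fm^2\Delta_L$ depend only on the completions of $L$ at the primes dividing $\fd\fm$. Thus \eqref{BSWcount} gives the limit of $s-1$ times the inner sum. By \eqref{orders} we have $a_L(\fm)\leq a_{F^3}(\fm)$, and $\sum_\fm a_{F^3}(\fm)\Nm\fm^{-2}$ converges. Dominated convergence and \eqref{massS} now show that the required limit is
\begin{equation}\label{twoterms}
\beta\,3^{-u}\prod_{\fp\notin S}\Big(1-\frac1{\Nm\fp}\Big)M_{3,\fp}+\beta\prod_{\fp\notin S}\Big(1-\frac1{\Nm\fp}\Big)M_{2,\fp},
\end{equation}
where
\[
M_{3,\fp}:=\sum_{L_\fp}\frac1{|\Aut L_\fp|}\sum_{R\subset L_\fp}|\Disc R|_\fp,\qquad
M_{2,\fp}:=\sum_{K_\fp}\frac12\sum_{R\subset F_\fp\times K_\fp}|\Disc R|_\fp .
\]
The outer sums run over the \'etale cubic and quadratic $F_\fp$-algebras respectively. The inner sums run over orders, and those of unit discriminant are omitted when $\fp\mid\fd$.

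Put $t=1/\Nm\fp$, and suppose first that $\fp\nmid\fd$. Since $\fp\nmid 6$, the sum of $|\Disc L_\fp|_\fp/|\Aut L_\fp|$ is $t$ for the partially ramified cubic algebras and $t^2$ for the totally ramified ones. Using \eqref{orders} with $s=2$, we find that
\begin{align*}
(1-t^4)(1-t^5)M_{3,\fp}&=\frac{(1+t^2)^3}{6}+\frac{(1+t^2)(1+t^4)}{2}+\frac{1+t^6}{3}+t(1+t^2)^2+t^2(1+t^2),\\
(1-t^4)(1-t^5)M_{2,\fp}&=\frac{(1+t^2)^3}{2}+\frac{(1+t^2)(1+t^4)}{2}+t(1+t^2)^2 .
\end{align*}
Both right-hand sides equal $(1+t^2)(1+t+t^2+t^3+t^4)$, and so
\[
M_{3,\fp}=M_{2,\fp}=\frac1{(1-t)(1-t^2)}.
\]
If $\fp\mid\fd$, then the omitted orders are the maximal orders of the unramified algebras. They contribute $1$ to each sum, so omitting them multiplies each sum by $g(\fp)$. Substituting in \eqref{twoterms} proves the lemma.
\end{proof}

\begin{proposition}\label{level}
For $1\leq D\leq X^{1/2}$ and $\eps>0$, we have
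\[
\sum_{\Nm\fd\leq D}\left|C(X,\fd)-\beta\,(1+3^{-u})\,\zeta_S(2)\,g(\fd)\,\widetilde w(1)X\right|\ll X^{5/6+\eps}D^{1/3}.
\]
\end{proposition}

\begin{proof}
For $Y\geq1$, Mellin inversion and Lemma~\ref{unfold} give
\[
C(Y,\fd)=\frac1{2\pi i}\int_{\Re(s)=2}\frac{Z(\Phi_\fd,s)}{(s-3)^2}\,Y^s\,ds .
\]
We move the contour to $\Re(s)=-\eps/5$ and apply the functional equation, as Proposition~\ref{wright} permits. By Lemma~\ref{dual}, the result is
\begin{equation}\label{expansion}
C(Y,\fd)=\sum_{\kappa\in\{0,\frac16,\frac56,1\}}A_\kappa(\fd)Y^\kappa+E(Y,\fd),\qquad\sum_{\Nm\fd\leq D}|E(Y,\fd)|\ll D^{2+\eps}.
\end{equation}
The numbers $A_\kappa(\fd)$ do not depend on $Y$, and the bound is uniform for $Y\geq1$. By Lemma~\ref{residue}, $A_1(\fd)X$ is the main term in the proposition.

To bound the other coefficients, we use \eqref{expansion} at the four points $Y=2^jD^2$ with $0\leq j\leq3$. A ring $R$ is counted for at most $\tau(\Disc R)$ ideals $\fd$, so \eqref{converge} gives
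\[
\sum_{\Nm\fd\leq D}C(2^jD^2,\fd)\ll D^{2+\eps}.
\]
The Vandermonde matrix $(2^{j\kappa})_{j,\kappa}$ is invertible. Solving for the numbers $A_\kappa(\fd)D^{2\kappa}$ and summing over $\fd$, we obtain
\[
\sum_{\Nm\fd\leq D}|A_\kappa(\fd)|\ll D^{2-2\kappa+\eps}.
\]
Finally we take $Y=X$ in \eqref{expansion}. Since $X\geq D^2$, the terms with $\kappa\leq\frac56$ and the terms $E(X,\fd)$ contribute
\[
\ll D^{2+\eps}(X/D^2)^{5/6}\leq X^{5/6+\eps}D^{1/3}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thmF}}\label{secSieve}

The set $\RR$ contains the maximal orders of the algebras $F\times K$, and we will have to subtract their contribution. Let $\mathcal K$ be the set of \'etale quadratic $F$-algebras with completions $K_v$ for $v\in S$. For $K\in\mathcal K$, the ideal $\Delta_K$ is the product of the ramified primes outside $S$.

\begin{lemma}\label{quadratic}
We have $|\PP(X)|\sim2^{-|S|}X/\log X$. Moreover, with $g^*(\fd):=\prod_{\fp\mid\fd}(\Nm\fp+1)^{-1}$, we have
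\[
\frac12\sum_{\substack{K\in\mathcal K\\ \fd\mid\Delta_K}}w\!\left(\frac{\Nm\Delta_K}{X}\right)=\frac{\beta}{\zeta_S(2)}\,g^*(\fd)\,\widetilde w(1)X+O\!\left(\tau(\fd)\Big(\frac{X}{\Nm\fd}\Big)^{2/3}\right).
\]
\end{lemma}

\begin{proof}
Put $U:=F_S^\times\times\prod_{\fp\notin S}\OO_\fp^\times$. Since $\OO_S$ is principal, $\A^\times/F^\times\cong U/\OO_S^\times$. Let $\chi_v$ be the character of $F_v^\times$ attached to $K_v$. A character of $U$ of order at most $2$ with components $\chi_v$ at $v\in S$ is determined by the product $\fa$ of the primes outside $S$ at which it is nontrivial. It is trivial on $\OO_S^\times$ if and only if
\[
\prod_{\fp\mid\fa}\Big(\frac{e}{\fp}\Big)=\prod_{v\in S}\chi_v(e)\qquad\text{for all }e\in\OO_S^\times.
\]
Let $M$ be the field obtained from $F$ by adjoining the square roots of all $S$-units. It has degree $2^{|S|}$ over $F$ and is unramified outside $S$. By Kummer theory, the displayed condition says that the Artin symbol of $\fa$ is a certain element $\sigma\in\Gal(M/F)$. Thus $K\mapsto\Delta_K$ is a bijection from $\mathcal K$ to the set of squarefree ideals with Artin symbol $\sigma$. The first claim follows from Chebotarev's theorem.

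For the second claim, we detect the Artin symbol with the characters $\chi$ of $\Gal(M/F)$. The left-hand side becomes
\[
2^{-|S|-1}\sum_\chi\frac{\chi(\sigma)\chi(\fd)}{2\pi i}\int_{\Re(s)=2}\widetilde w(s)\Big(\frac X{\Nm\fd}\Big)^s\,\frac{L_S(s,\chi)}{\zeta_S(2s)}\prod_{\fp\mid\fd}\big(1+\chi(\fp)\Nm\fp^{-s}\big)^{-1}ds,
\]
where $L_S(s,\chi)$ is the Hecke $L$-function without its factors at $S$. We move the contour to $\Re(s)=2/3$, where each factor in the last product has absolute value at most $2$. The only pole crossed is at $s=1$ for trivial $\chi$, and it gives the main term.
\end{proof}

The link between class groups and cubic fields is the classical one used in \cite{DH,DW3}.

\begin{lemma}\label{cft}
For every field $K\in\mathcal K$, there are at least $(h_3(K/F)-1)/2$ nonisomorphic $S_3$-cubic fields with quadratic resolvent $K$ whose maximal $\OO_S$-orders lie in $\RR$ and have discriminant $\Delta_K$.
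\end{lemma}

\begin{proof}
The $3$-part of $\Cl_T(K)$ is the sum of its two eigenspaces for $\Gal(K/F)$, and the plus part is isomorphic to the $3$-part of $\Cl_T(F)$. So the minus part of $\Cl_T(K)/3\Cl_T(K)$ has order $h_3(K/F)$. Its $(h_3(K/F)-1)/2$ subgroups of index $3$ give distinct unramified cyclic cubic extensions $H/K$, in which the primes above $T$ split completely and for which $\Gal(H/F)\cong S_3$. Let $L$ be a cubic subextension of $H/F$. Its isomorphism class determines $H$.

Every inertia group in $\Gal(H/F)$ meets $A_3$ trivially. If a finite place $v$ ramifies in $K$, then its inertia group is generated by a transposition and is normal in the decomposition group, so the two groups coincide. If $v$ is inert in $K$, or is a real place which becomes complex, then the decomposition group is cyclic and not contained in $A_3$, so it again has order $2$. In these cases $L\otimes F_v\cong F_v\times(K\otimes F_v)$.

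If $v$ splits in $K$, then the decomposition group lies in $A_3$ and the inertia group is trivial. The decomposition group is also trivial if $v$ is archimedean or lies in $T$. Therefore $L\otimes F_v\in\Sigma_v$ for all $v\in S$, and $\Delta_L=\Delta_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmF}]
The asymptotic for $|\PP(X)|$ is part of Lemma~\ref{quadratic}. For the bound, we recall Selberg's sieve (for example, see \cite[Section 7.1]{FI}; the argument for ideals is the same). Let $f$ be a multiplicative function on squarefree ideals with $0<f(\fp)<1$. For all real numbers $\lambda_\fd$ supported on $\Nm\fd\leq z$ with $\lambda_{(1)}=1$, we have
\begin{equation}\label{selberg}
\sum_{\fd_1,\fd_2}\lambda_{\fd_1}\lambda_{\fd_2}f(\operatorname{lcm}(\fd_1,\fd_2))\geq\frac1{J_f(z)},\qquad J_f(z):=\sum_{\Nm\fd\leq z}\ \prod_{\fp\mid\fd}\frac{f(\fp)}{1-f(\fp)}.
\end{equation}
Equality holds for a choice of weights with $|\lambda_\fd|\leq1$. If $f(\fp)=\Nm\fp^{-1}+O(\Nm\fp^{-2})$, then comparison with $\zeta_S(1+s)$ gives
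\[
J_f(z)\sim\rho\log z\prod_{\fp\notin S}\frac{1-\Nm\fp^{-1}}{1-f(\fp)}.
\]
In particular,
\begin{equation}\label{Js}
J_g(z)\sim\rho\,\zeta_S(2)\log z\qquad\text{and}\qquad J_{g^*}(z)\sim\frac{\rho\log z}{\zeta_S(2)}.
\end{equation}

Fix $0<\eta<1/4$, and put $z:=X^{1/4-\eta}$. Let $\lambda_\fd$ be the optimal weights for $g$, and put
\[
\nu(\fn):=\Big(\sum_{\fd\mid\fn}\lambda_\fd\Big)^2.
\]
Each $\fd$ with $\Nm\fd\leq z^2$ is the least common multiple of $O(X^\eps)$ pairs $(\fd_1,\fd_2)$. We expand the square and apply Proposition~\ref{level} with $D=z^2$. The total error is $O(X^{1-2\eta/3+\eps})$, and so \eqref{Js} gives
\begin{equation}\label{allrings}
\sum_{R\in\RR}\frac{\nu(\Disc R)}{|\Aut R|}\,w\!\left(\frac{\Nm(\Disc R)}X\right)=\big(1+3^{-u}+o(1)\big)\frac{\beta\,\widetilde w(1)X}{\rho\log z}.
\end{equation}
We expand the same square in the sum over $\mathcal K$ and apply Lemma~\ref{quadratic}, with a total error of $O(X^{5/6+\eps})$. The weights need not be optimal for $g^*$, but \eqref{selberg} goes in the direction we need. It gives
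\begin{equation}\label{reducible}
\frac12\sum_{K\in\mathcal K}\nu(\Delta_K)\,w\!\left(\frac{\Nm\Delta_K}X\right)\geq\big(1+o(1)\big)\frac{\beta\,\widetilde w(1)X}{\rho\log z}.
\end{equation}

For large $X$, only fields $K$ contribute to \eqref{reducible}. Its left-hand side is then exactly the contribution to \eqref{allrings} of the maximal orders of the algebras $F\times K$, since these have two automorphisms. All terms in \eqref{allrings} are nonnegative. Hence the maximal orders of $S_3$-cubic fields contribute at most the difference of the two sums.

These orders have no nontrivial automorphisms, and $\nu(\fp)=1$ for every prime with $\Nm\fp>z$. By Lemma~\ref{cft} and the equality $2\beta/\rho=2^{-|S|}$, we conclude that
\[
\sum_{\substack{K\in\mathcal K\\ \Delta_K\ \mathrm{prime}}}\big(h_3(K/F)-1\big)\,w\!\left(\frac{\Nm\Delta_K}X\right)\leq\big(3^{-u}+o(1)\big)\frac{2^{-|S|}\,\widetilde w(1)X}{(\frac14-\eta)\log X}.
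\]
Now let $w$ majorize the indicator function of $[\frac12,1]$, with $\widetilde w(1)$ arbitrarily close to $\frac12$, and let $\eta$ be arbitrarily small. Summing over dyadic intervals, we obtain
\[
\sum_{K\in\PP(X)}\big(h_3(K/F)-1\big)\leq\big(4\cdot3^{-u}+o(1)\big)\frac{2^{-|S|}X}{\log X}=\big(4\cdot3^{-u}+o(1)\big)|\PP(X)|.
\]
This is the stated bound. The last assertion follows because each nonzero term on the left is at least $2$.
\end{proof}

\section{Proof of Theorems~\ref{thmQ} and~\ref{thmTower} and Corollary~\ref{corExamples}}\label{secApps}

\begin{proof}[Proof of Theorem~\ref{thmQ}]
In Theorem~\ref{thmF}, take $F=\Q$, $S=\{\infty,2,3\}$ and $T=\emptyset$, with $K_\infty=\R\times\R$ and $K_\ell=\Q_\ell[t]/(t^2-a)$ for $\ell=2,3$. A field in this family is $\Q(\sqrt{cp})$ for a prime $p>3$ and a positive divisor $c$ of $6$. The conditions at $2$ and $3$ hold exactly when $c=1$ and $p\equiv a\pmod{24}$. Here $u=1$, so the primes with $3\nmid h(p)$ have lower density at least $1/3$ in this class. By genus theory, $h(p)$ is odd.
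\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTower}]
Suppose that $F$ has narrow class number coprime to $6$. Let $S$ be the set of archimedean places, let $T=\emptyset$, and choose the $K_v$ in any way such that $u\geq1$. Theorem~\ref{thmF} gives infinitely many quadratic extensions $K/F$ with these completions, ramified at exactly one finite prime $\fp$, whose class numbers are prime to $3$.

We claim that each such $K$ has odd narrow class number. The argument is that of Iwasawa \cite{Iwasawa}. Let $H$ be the maximal abelian $2$-extension of $K$ unramified at all finite primes. Then $\Gal(H/F)$ is a $2$-group, and an inertia group above $\fp$ has order $2$. If $H\neq K$, this inertia group is a proper subgroup, so it lies in a normal subgroup of index $2$. The fixed field of that subgroup is a quadratic extension of $F$ unramified at all finite primes, which contradicts the hypothesis on $F$.

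The narrow and ordinary class numbers differ by a power of $2$, so $K$ has narrow class number coprime to $6$. Starting from $\Q$ and splitting all real places at each step, we obtain totally real fields with this property in every $2$-power degree.

If $r_1>0$, we take such a field $F$ of degree $2^{k-1}$ and let exactly $r_1/2$ of its real places split. Then $u=r_1/2\geq1$, and $K$ has signature $(r_1,r_2)$. If $r_1=0$, then $k\geq2$, and we make $k-1$ steps starting from $\Q(i)$. At each step the base field has a complex place, so again $u\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corExamples}]
For i), by Theorem~\ref{thmQ} it suffices to show that a nonzero weight $1$ cusp form on $\Gamma_1(p)$ forces $3\mid h(p)$. This is contained in Serre's analysis of prime conductors \cite{Serre}, and we recall the argument.

If such a form exists, then there is a newform of weight $1$ and level $p$. By Deligne and Serre \cite{DS}, it gives an irreducible two-dimensional Artin representation of conductor $p$ with odd determinant $\chi$. Inertia at $p$ acts through $1\oplus\chi$, so its projective image is cyclic of the same order as $\chi$. Since $\chi$ is odd and $p\equiv 1\pmod 4$, this order is divisible by $4$.

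The groups $A_4$ and $A_5$ have no element of such an order. In a dihedral group such an element is a rotation, and so its conjugates do not generate the group. This is impossible, because $\Q$ has no nontrivial extension unramified at all finite primes. Hence the projective image is $S_4$, and inertia is generated by a $4$-cycle. In the quotient $S_3$ the inertia group has order $2$. This quotient therefore cuts out an unramified cyclic cubic extension of $\Q(\sqrt p)$, and $3\mid h(p)$.

For ii), the primes $\ell=2,3$ are inert in $\Q(\sqrt p)$. So exactly one prime ramifies in the cyclotomic $\Z_\ell$-extension, and it is totally ramified. Iwasawa \cite{Iwasawa} proved that in this situation, if $\ell\nmid h(p)$, then no layer has class number divisible by $\ell$. Now apply Theorem~\ref{thmQ}.

For iii), apply Theorem~\ref{thmF} with $F=\Q$, $S=\{\infty,2\}$, $K_\infty=\C$, $K_2=\Q_2\times\Q_2$ and $T=\{2\}$. The family consists of the fields $K=\Q(\sqrt{-p})$ with $p\equiv7\pmod8$, and $u=1$. The group $\Cl_T(K)$ is the class group of $\Z[\frac12,\sqrt{-p}]$, and it has odd order by genus theory.
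\end{proof}

\section{Proof of Theorem~\ref{thmPell}}\label{secPell}

Here we sift by only half of the primes, and the loss in the sieve drops from $4$ to $\sqrt2$. Since the base field is $\Q$, we can use the estimates of \cite{BTT} for cubic fields directly.

\begin{proof}[Proof of Theorem~\ref{thmPell}]
Let $\mathcal A(X)$ be the set of squarefree $1<d<X$ with $d\equiv1\pmod4$ or $d\equiv2\pmod8$. It contains $\DD(X)$. Put
\[
n(d):=\frac{|\Cl(\Q(\sqrt d))[3]|-1}{2}.
\]
This is the number of cubic fields with the same discriminant as $\Q(\sqrt d)$, and $n(d)\geq1$ whenever $3\mid h(d)$. For odd squarefree $r$, define $E_r(X)$ by
\begin{equation}\label{pellcount}
\sum_{\substack{d\in\mathcal A(X)\\ r\mid d}}n(d)=\frac{X}{2\pi^2}\prod_{p\mid r}\frac1{p+1}+E_r(X).
\end{equation}

The left-hand side counts totally real cubic fields which are nowhere totally ramified and are partially ramified at the primes dividing $r$. They are of two kinds. The first kind are unramified at $2$ and have discriminant less than $X$. The second kind have completion $\Q_2\times\Q_2(\sqrt2)$ or $\Q_2\times\Q_2(\sqrt{10})$ and have discriminant less than $4X$.

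Theorems 1.3 and 1.4 of \cite{BTT} apply to both kinds. The main terms are $\prod_{p\mid r}(p+1)^{-1}$ times $X/(3\pi^2)$ and $X/(6\pi^2)$ respectively. The secondary terms are $O(X^{5/6}r^{-1+\eps})$, and the absolute values of the remaining errors sum to $O(X^{2/3+\eps}D^{2/3})$ over $r\leq D$. Thus for $D\leq X$ we have
\begin{equation}\label{pellerror}
\sum_{r\leq D}|E_r(X)|\ll X^{5/6+\eps}+X^{2/3+\eps}D^{2/3}.
\end{equation}

Fix $0<\eta<1/4$, and put $z:=X^{1/4-\eta}$ and $D:=z^2$. We sift the sequence $n(d)$ by the primes $p\equiv3\pmod4$ below $z$, using Iwaniec's half-dimensional sieve \cite{Iwaniec} (see also \cite[Theorem 11.13 and Chapter 14]{FI}). Its upper bound function is $2(e^\gamma/\pi s)^{1/2}$ for $0<s\leq2$, where $\gamma$ is Euler's constant, and here $s=\log D/\log z=2$. Together with \eqref{pellcount} and \eqref{pellerror}, this gives
\[
\sum_{d\in\DD(X)}n(d)\leq\left(\Big(\frac{2e^\gamma}{\pi}\Big)^{1/2}+o(1)\right)\frac{X}{2\pi^2}\prod_{\substack{p<z\\ p\equiv3\ (4)}}\Big(1-\frac1{p+1}\Big).
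\]
Put $B:=\prod_{p\equiv3\,(4)}(1-p^{-2})$. By Mertens' theorem and the value $L(1,\chi_{-4})=\pi/4$, the last product is asymptotic to $(\pi e^{-\gamma}/(2B\log z))^{1/2}$. Since $\eta$ is arbitrary, we obtain
\begin{equation}\label{pellupper}
\sum_{d\in\DD(X)}n(d)\leq\frac{(1+o(1))X}{\pi^2\sqrt{B\log X}}.
\end{equation}

On the other hand, the Landau--Selberg--Delange method, applied to the Dirichlet series $(1+2^{-s})\prod_{p\equiv1\,(4)}(1+p^{-s})$, gives the classical asymptotic (see \cite{St})
\[
|\DD(X)|\sim\frac{3}{2\pi}\prod_{p\equiv1\ (4)}(1-p^{-2})^{1/2}\,\frac{X}{\sqrt{\log X}}=\frac{3\sqrt2\,X}{\pi^2\sqrt{B\log X}}.
\]
Comparing this with \eqref{pellupper}, we find that
\[
\#\{d\in\DD(X)\ :\ 3\mid h(d)\}\leq\Big(\frac{\sqrt2}{6}+o(1)\Big)|\DD(X)|.
\]
The theorem now follows from \eqref{KPthm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} K. Belabas, \emph{Crible et $3$-rang des corps quadratiques}, Ann. Inst. Fourier \textbf{46} (1996), 909--949.

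\bibitem{BF} K. Belabas and \'E. Fouvry, \emph{Sur le $3$-rang des corps quadratiques de discriminant premier ou presque premier}, Duke Math. J. \textbf{98} (1999), 217--268.

\bibitem{BSW} M. Bhargava, A. Shankar, and X. Wang, \emph{Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces}, arXiv:1512.03035.

\bibitem{BTT} M. Bhargava, T. Taniguchi, and F. Thorne, \emph{Improved error estimates for the Davenport--Heilbronn theorems}, Math. Ann. \textbf{389} (2024); arXiv:2107.12819.

\bibitem{CL} H. Cohen and H. W. Lenstra, Jr., \emph{Heuristics on class groups of number fields}, Lecture Notes in Math. \textbf{1068}, Springer, 1984, 33--62.

\bibitem{DW2} B. Datskovsky and D. J. Wright, \emph{The adelic zeta function associated to the space of binary cubic forms. II: Local theory}, J. Reine Angew. Math. \textbf{367} (1986), 27--75.

\bibitem{DW3} B. Datskovsky and D. J. Wright, \emph{Density of discriminants of cubic extensions}, J. Reine Angew. Math. \textbf{386} (1988), 116--138.

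\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 405--420.

\bibitem{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 507--530.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc. Colloq. Publ. \textbf{57}, 2010.

\bibitem{Iwaniec} H. Iwaniec, \emph{The half dimensional sieve}, Acta Arith. \textbf{29} (1976), 69--95.

\bibitem{Iwasawa} K. Iwasawa, \emph{A note on class numbers of algebraic number fields}, Abh. Math. Sem. Univ. Hamburg \textbf{20} (1956), 257--258.

\bibitem{Kl} Z. Klagsbrun, \emph{Davenport--Heilbronn theorems for quotients of class groups}, arXiv:1701.02834.

\bibitem{KP} P. Koymans and C. Pagano, \emph{On Stevenhagen's conjecture}, arXiv:2201.13424.

\bibitem{LWW} R. J. Lemke Oliver, J. Wang, and M. M. Wood, \emph{The average size of $3$-torsion in class groups of $2$-extensions}, arXiv:2110.07712.

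\bibitem{Ono} K. Ono, \emph{Indivisibility of class numbers of real quadratic fields}, Compositio Math. \textbf{119} (1999), 1--11.

\bibitem{Serre} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, Algebraic Number Fields (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem{Sh} T. Shintani, \emph{On Dirichlet series whose coefficients are class numbers of integral binary cubic forms}, J. Math. Soc. Japan \textbf{24} (1972), 132--188.

\bibitem{St} P. Stevenhagen, \emph{The number of real quadratic fields having units of negative norm}, Experiment. Math. \textbf{2} (1993), 121--136.

\bibitem{TT} T. Taniguchi and F. Thorne, \emph{Levels of distribution for sieve problems in prehomogeneous vector spaces}, Math. Ann. \textbf{376} (2020); arXiv:1707.01850.

\bibitem{Wr} D. J. Wright, \emph{The adelic zeta function associated to the space of binary cubic forms. I: Global theory}, Math. Ann. \textbf{270} (1985), 503--534.

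\end{thebibliography}

\end{document}
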